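\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{On weighted sums of squares of Motzkin numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the $n$th Motzkin number. Z.-W. Sun proved that $\frac2n\sum_{k=1}^n(2k+1)M_k^2$ is always an integer, and evaluated $\sum_{k=0}^{p-1}(2k+1)M_k^2$ modulo $p^2$ for primes $p>3$. We find all polynomials $P$ for which the numbers $\frac1n\sum_{k=1}^nP(k)M_k^2$ have a common denominator. For every $P\in\Z[x]$, every prime $p>\max\{3,\deg P-2\}$ and every positive integer $n$, we determine $\sum_{k=0}^{pn-1}P(k)M_k^2$ modulo $(pn)^3\Z_p$. For example,
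\[
\sum_{k=0}^{p-1}(2k+1)M_k^2\equiv 4\cdot3^p\chi p-p^2\Big(\frac{\chi}3B_{p-2}\Big(\frac13\Big)+\frac{35+21\chi}2\Big)\pmod{p^3},
\]
where $\chi=(\frac p3)$. We also confirm a conjecture of Sun on an analogue of the Motzkin numbers.
\end{abstract}

\thanks{2020 \emph{Mathematics Subject Classification}. Primary 11A07, 11B65; Secondary 05A19, 11G55, 12H25.}
\maketitle

\section{Introduction}

For $n\in\N=\{0,1,2,\ldots\}$, the central trinomial coefficient and the Motzkin number
\[
T_n=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\binom{2k}k,\qquad
M_n=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\frac{\binom{2k}k}{k+1}
\]
count lattice paths from $(0,0)$ to $(n,0)$ with steps $(1,0)$ and $(1,\pm1)$. The first counts all such paths, and the second counts those that stay weakly above the axis. For a prime $p>3$ we abbreviate two Legendre symbols by
\[
\ve=\Big(\frac{-1}p\Big),\qquad \chi=\Big(\frac p3\Big).
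\]

Z.-W. Sun \cite[Theorem 1.1]{S22} proved that
\begin{equation}\label{sun}
\frac2n\sum_{k=1}^n(2k+1)M_k^2\in\Z\qquad\text{and}\qquad\sum_{k=0}^{p-1}(2k+1)M_k^2\equiv12\chi p\pmod{p^2}
\end{equation}
for all $n\in\Z^+=\{1,2,3,\ldots\}$ and all primes $p>3$. J.-C. Liu \cite{L} then settled three conjectures from \cite{S14} by showing that, modulo $p^2$,
\begin{equation}\label{liu}
\sum_{k=0}^{p-1}M_k^2\equiv(2-6p)\chi,\quad\sum_{k=0}^{p-1}kM_k^2\equiv(9p-1)\chi,\quad
\sum_{k=0}^{p-1}T_kM_k\equiv\frac43\chi+\frac p6(1-9\chi).
\end{equation}
Sums over $0\le k<p$ of squares of generalized central trinomial coefficients were studied modulo $p^2$ by Y.-P. Mu and Sun \cite{MS} and by J.-Y. Chen and C. Wang \cite{CW}. For the individual terms, one has $T_{p-1}\equiv3^{p-1}\chi\pmod{p^2}$ (cf. \cite{HLi}), and H. Pan and Sun \cite{PS} proved that
\begin{equation}\label{pansun}
\frac{T_{pn}-T_n}{(pn)^2}\equiv\frac{\chi}6B_{p-2}\Big(\frac13\Big)T_{n-1}\pmod p\qquad(n\in\Z^+),
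\end{equation}
where $B_m(x)$ is the Bernoulli polynomial of degree $m$.

In this paper we find every polynomial weight that has a divisibility property like the one in \eqref{sun}. We also extend the congruences for sums of $M_k^2$ to all polynomial weights, to all lengths $pn$, and to the modulus $(pn)^3$. Two sums govern the results:
\[
U_n=\sum_{k=0}^{n-1}T_k^2\qquad\text{and}\qquad V_n=\sum_{k=0}^{n-1}T_k(T_k+T_{k+1}).
\]
Let $\psi(x)\in x^{-1/2}(1+x^{-1}\Q[[x^{-1}]])$ be the formal solution of
\[
(x+1)\psi(x+1)+(2x+1)\psi(x)-3x\psi(x-1)=0.
\]
It exists and is unique, since the operator on the left sends $x^a$ to $(4a+2)x^a$ plus lower terms. For $P\in\Q[x]$, let $\alpha(P)$ be the coefficient of $x^{-1}$ in
\[
P(x)\Big(\frac{3\psi(x)-\psi(x+1)}{2x+4}\Big)^2=P(x)\Big(\frac1{x^3}-\frac{33}{8x^4}+\frac{1517}{128x^5}+\cdots\Big).
\]

\begin{theorem}\label{th1}
Let $P\in\Q[x]$.

{\rm(i)} There is a computable quadratic form $Q_P(x;X,Y)$ in $X,Y$, with coefficients in $\Q[x]$, such that for all $n\in\Z^+$ we have
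\begin{equation}\label{struct}
\begin{aligned}
\sum_{k=0}^{n-1}P(k)M_k^2={}&\alpha(P)U_n+\frac{3P(-1)-P(-2)}2V_n\\
&+\frac{P(-1)+P(-2)}4(T_n^2-1)+nQ_P(n;T_n,M_{n-1}).
\end{aligned}
\end{equation}
If $P\in\Z[x]$, then $\alpha(P)$ and $Q_P$ are $p$-integral for each prime $p>\max\{3,\deg P-2\}$.

{\rm(ii)} The numbers $\frac1n\sum_{k=1}^nP(k)M_k^2$ $(n\in\Z^+)$ have a common denominator if and only if
\begin{equation}\label{crit}
P(-2)=3P(-1)=-3P(0)\qquad\text{and}\qquad\alpha(P)=0.
\end{equation}
\end{theorem}

\begin{remark}
The first condition in \eqref{crit} says that $P$ is congruent to a constant multiple of $2x+1$ modulo $x(x+1)(x+2)$. As $\alpha(x(x+1)(x+2))=-9/8$, the solutions of \eqref{crit} form a subspace of codimension $3$. Up to a constant factor, Sun's weight $2x+1$ is the only solution of degree at most $3$. There are solutions of every degree at least $4$, for instance $x(x+1)(x+2)(16x+21)$.
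\end{remark}

Let $\log$ be the $p$-adic logarithm and $\Li_2$ Coleman's $p$-adic dilogarithm (see Section 3), and put $\ell_2(y)=\Li_2(y)-p^{-2}\Li_2(y^p)$. With $i=\sqrt{-1}$ and $\omega=(-1+\sqrt{-3})/2$, define
\begin{gather*}
L=-\sqrt{-3}\,\ell_2(\omega),\qquad G=\frac{\ell_2(i)}i,\qquad
\kappa=\frac{\sqrt3}2\Big(1-\frac{\ve\chi}p\Big)\log(2+\sqrt3),\\
\kappa'=\frac{\sqrt3}2\Big(1-\frac1p\Big)\log3\cdot\log(2+\sqrt3)-\sqrt3\Big(1-\frac{\ve\chi}{p^2}\Big)\big(\Li_2(\sqrt3)-\Li_2(-\sqrt3)\big).
\end{gather*}

\begin{theorem}\label{th2}
Let $p>3$ be a prime. Then $L,G,\kappa,\kappa'$ lie in the ring $\Z_p$ of $p$-adic integers, and $6L\equiv B_{p-2}(1/3)\pmod p$. For any $n\in\Z^+$ and $N=pn$, the following congruences hold modulo $N^3\Z_p$.

{\rm(i)} We have
\begin{align}
T_N&\equiv T_n+\chi LN^2T_{n-1},\label{cT}\\
T_{N-1}&\equiv3^{N-n}\chi T_{n-1}-\frac L3N^2T_n,\label{cT1}\\
V_N&\equiv\chi V_n+\frac L2N^2(9T_{n-1}^2-T_n^2),\label{cV}\\
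U_N&\equiv\ve U_n-\chi N(\kappa+\kappa'N)T_nT_{n-1}+\frac G3N^2(15T_{n-1}^2-T_n^2).\label{cU}
\end{align}

{\rm(ii)} We have
\begin{align}
\sum_{k=0}^{N-1}(2k+1)M_k^2&\equiv1-T_n^2+\chi N(12\cdot3^{N-n}-2LN)T_nT_{n-1}-\frac{7N^2}4(T_n+3\chi T_{n-1})^2,\label{cM1}\\
\sum_{k=0}^{N-1}(2k+3)M_k^2&\equiv2\chi V_n+LN^2(9T_{n-1}^2-T_n^2)-\frac{N^2}4(T_n+3\chi T_{n-1})^2.\label{cM3}
\end{align}
\end{theorem}

\begin{remark}
We have $M_{N-1}=(T_N+3T_{N-1})/(2N+2)$. Hence \eqref{struct} and part (i) determine $\sum_{k=0}^{N-1}P(k)M_k^2$ modulo $N^3\Z_p$ for every $P\in\Z[x]$ and every prime $p>\max\{3,\deg P-2\}$. The congruence \eqref{cT} is stronger than \eqref{pansun} when $p\mid n$. The congruences in part (i) are the initial terms of exact convergent expansions in powers of $N$; see Lemma \ref{expand}.
\end{remark}

The case $n=1$ lifts the congruences in \eqref{sun} and \eqref{liu} to the modulus $p^3$.

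\begin{corollary}\label{cor}
Let $p>3$ be a prime and let $B=B_{p-2}(1/3)$. Modulo $p^3$ we have
\begin{align*}
\sum_{k=0}^{p-1}(2k+1)M_k^2&\equiv4\cdot3^p\chi p-p^2\Big(\frac\chi3B+\frac{35+21\chi}2\Big),\\
\sum_{k=0}^{p-1}M_k^2&\equiv2\chi(1-3^pp)+p^2\Big(\frac{4+\chi}6B+\frac{15+9\chi}2\Big),\\
\sum_{k=0}^{p-1}kM_k^2&\equiv\chi(3^{p+1}p-1)-p^2\Big(\frac{4+3\chi}{12}B+\frac{25+15\chi}2\Big),\\
\sum_{k=0}^{p-1}T_kM_k&\equiv\frac43\chi+\frac p6(1-3^{p+1}\chi)+p^2\Big(\frac49B+\frac{3+\chi}2\Big).
\end{align*}
\end{corollary}

Sun \cite[Conjecture 5.1]{S22} also proposed a two-part analogue of \eqref{sun} for the numbers
\[
W_n=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\frac{\binom{2k}k}{2k-1}.
\]
Q.-H. Hou and N. Li \cite{HLi} proved the first part. The second part is \eqref{Wconj} below.

\begin{theorem}\label{th3}
For any $n\in\Z^+$ we have
\begin{equation}\label{Wn}
3\sum_{k=0}^{n-1}W_k^2\equiv6\Big(\sum_{k=0}^{n-1}T_k\Big)^2\pmod n.
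\end{equation}
Moreover, for any prime $p>3$,
\begin{equation}\label{Wconj}
\frac1{pn}\bigg(\sum_{k=0}^{pn-1}W_k^2-2\Big(\sum_{k=0}^{n-1}T_k\Big)^2\bigg)\in\Z_p.
\end{equation}
\end{theorem}

The summation identities in this paper follow the telescoping and polynomial reduction methods of \cite{MS,HLiu,HLi,HMZ}. To treat $U_n$ and $V_n$, we deform $T_n$ in a parameter $t$, expand the generating function as in Kedlaya's point-counting algorithm \cite{K}, and identify the coefficients from a differential equation in $t$, as in Dwork's deformation method (cf. \cite{D}).

Sections 2, 3 and 4 contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}. Section 5 lists two problems that we leave open.

\section{Proof of Theorem \ref{th1}}

Put $b=1+2t$, $D=1+4t$ and $F(\xi)=(1-\xi)(1-D\xi)$. Define $\tau_{-1}=0$ and
\[
\tau_n=\sum_{k=0}^n\binom nk\binom{2k}kt^k\quad(n\in\N),\qquad\text{so that}\qquad\sum_{n\ge0}\tau_n\xi^n=F(\xi)^{-1/2}.
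\]
The generating function gives the recurrence
\begin{equation}\label{rec}
(n+1)\tau_{n+1}=(2n+1)b\tau_n-nD\tau_{n-1}.
\end{equation}
We also set
\[
u_n=\sum_{k=0}^{n-1}\tau_k^2,\qquad v_n=\sum_{k=0}^{n-1}\tau_k(\tau_{k+1}-\tau_k).
\]
At $t=-1$ we have $\tau_n=(-1)^nT_n$, $u_n=U_n$ and $v_n=-V_n$. The definitions give $T_{n+1}-T_n=2nM_{n-1}$. Therefore
\begin{equation}\label{TM}
(n+1)T_{n+1}=(2n+1)T_n+3nT_{n-1},\qquad2(n+1)M_{n-1}=T_n+3T_{n-1}\qquad(n\in\Z^+).
\end{equation}

\begin{lemma}\label{closed}
For any $n\in\Z^+$ we have
\begin{align}
\sum_{k=0}^{n-1}(2k+1)M_k^2&=1-T_n^2+12nT_nT_{n-1}-(4n+7)n^2M_{n-1}^2,\label{i1}\\
\sum_{k=0}^{n-1}(2k+3)M_k^2&=2V_n-n^2M_{n-1}^2,\label{i2}\\
\sum_{k=0}^{n-1}(3T_k-M_k)M_k&=V_n+\frac{1-T_n^2}2+nM_{n-1}(T_n-nM_{n-1}).\label{i3}
\end{align}
\end{lemma}

\begin{proof}
The identities hold for $n=1$. Write $X=T_n$, $Y=M_n$ and $Z=(n+2)Y$. By \eqref{TM},
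\begin{equation}\label{subst}
T_{n+1}=2Z-3X,\qquad nM_{n-1}=Z-2X,\qquad3nT_{n-1}=2(n+1)Z-(5n+4)X.
\end{equation}
Substituting these, we find that the three right-hand sides increase by
\[
(4n+3)Z^2-(4n+11)(n+1)^2Y^2=(2n+1)Y^2,\qquad Z^2-(n+1)^2Y^2=(2n+3)Y^2
\]
and $3XY-Y^2$, respectively, when $n$ is replaced by $n+1$.
\end{proof}

\begin{remark}
With $e=3M_{n-1}-M_n$, the identity \eqref{i1} for $n+1$ becomes
\[
\frac2n\sum_{k=1}^n(2k+1)M_k^2=6(n+1)M_ne-\frac{n(4n+5)}2e^2.
\]
As $ne$ is even by \eqref{subst}, this gives a short proof of the first assertion in \eqref{sun}.
\end{remark}

In the next lemma, $t$ may be any element of a commutative ring $K$ in which $2tb$ is a unit. Let $\cQ_j$ be the module of quadratic forms $q(m;X,Y)$ in $X,Y$ whose coefficients lie in $K[m]$ and have degree at most $j$, and let $\cQ_{-1}=0$. We write $c_j(q)$ for the coefficient of $m^j$ in $q(m;1,1)$, and $q[m]$ for $q(m;\tau_m,\tau_{m-1})$.

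\begin{lemma}\label{reduce}
Let $q\in\cQ_j$. There are $a_0,a_1,a_2\in K$ and $Q\in c_j(q)\cQ_j+\cQ_{j-1}$ such that
\begin{equation}\label{red}
j!\sum_{m=0}^{n-1}q[m]=(a_0+a_1+a_2)u_n+a_1v_n-a_1\tau_n\tau_{n-1}-a_2\tau_{n-1}^2+nQ[n]
\end{equation}
for all $n\in\N$. Here $a_1$ and $a_2$ are the coefficients of $XY$ and $Y^2$ in $j!\,q(0;X,Y)$.
\end{lemma}

\begin{proof}
For $j=0$ and $q=a_0X^2+a_1XY+a_2Y^2$, the identity holds with $Q=0$.

Let $j\ge1$, and take for $Q$ the forms $m^{j-1}Y^2$, $m^{j-1}XY$ and $m^j(X-DY)^2$ in turn. By \eqref{rec}, the difference $(m+1)Q[m+1]-mQ[m]$ equals $\delta_1[m]$, $\delta_2[m]$ and $\delta_3[m]$ respectively, where
\begin{align*}
\delta_1&=(m+1)^jX^2-m^jY^2,\\
\delta_2&=(m+1)^{j-1}X\big((2m+1)bX-mDY\big)-m^jXY,\\
\delta_3&=(m+1)^{j-1}\big(m(X-DY)-2tX\big)^2-m^{j+1}(X-DY)^2.
\end{align*}
These forms lie in $\cQ_j$ and become multiples of $X^2$ at $m=0$. Also $c_j(\delta_1)=c_j(\delta_2)=0$ and $c_j(\delta_3)=16jt^2$.

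Subtract $c_j(q)\delta_3/(16t^2)$ from $jq$. Then use $\delta_1$ and $\delta_2$ to remove the monomials $m^jY^2$ and $m^jXY$, which occur in them with the unit coefficients $-1$ and $-2b$. The remaining form has $c_j=0$, so it lies in $\cQ_{j-1}$. Induction on $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{lucas}
Let $p>3$ be a prime and let $n\in\Z^+$. Modulo $p\Z[t]$ we have
\[
\tau_{pn}\equiv\tau_n^p,\qquad\tau_{pn-1}\equiv D^{(p-1)/2}\tau_{n-1}^p,\qquad u_{pn}\equiv\ve t^{p-1}u_n^p,\qquad v_{pn}\equiv D^{(p-1)/2}v_n^p.
\]
\end{lemma}

\begin{proof}
From $F^{-1/2}=F^{(p-1)/2}(F^{-1/2})^p$ we get the classical congruences $\tau_{pm+r}\equiv\tau_r\tau_m^p$ for $0\le r<p$, and $\tau_{p-1}\equiv D^{(p-1)/2}$. These give the first two assertions.

For $0\le r<p$ we have $\tau_r\equiv f(r)$, where $f(x)=\sum_{k=0}^{(p-1)/2}\binom xk\binom{2k}kt^k$. This polynomial has degree $(p-1)/2$ in $x$, and the square of its leading coefficient is congruent to $-\ve t^{p-1}$ by Wilson's theorem. The sum $\sum_{r=0}^{p-1}r^k$ is congruent to $0$ for $0\le k<p-1$ and to $-1$ for $k=p-1$. Hence
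\[
\sum_{r=0}^{p-1}f(r)^2\equiv\ve t^{p-1},\qquad\sum_{r=0}^{p-1}f(r)(f(r+1)-f(r))\equiv0.
\]
As $f(p)\equiv1$, it follows that
\[
u_{pm+p}-u_{pm}\equiv\ve t^{p-1}\tau_m^{2p},\qquad v_{pm+p}-v_{pm}\equiv\tau_{p-1}\tau_m^p(\tau_{m+1}-\tau_m)^p.
\]
Now sum over $0\le m<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) We first prove \eqref{struct} with some constant $\alpha$ in place of $\alpha(P)$. Write
\[
P(x)=c(2x+1)+c'(2x+3)+(x+2)^2P_1(x).
\]
Note that $T_{n-1}=(2(n+1)M_{n-1}-T_n)/3$. The weights $2x+1$ and $2x+3$ are covered by \eqref{i1} and \eqref{i2}, so we may assume that $P=(x+2)^2P_1$.

Take $t=-1$ and $q=\frac14P_1(m-1)(X-3Y)^2$. By \eqref{TM},
\[
\sum_{k=0}^{n-1}P(k)M_k^2=\sum_{m=0}^{n-1}q[m]+q[n]-\frac{P(-1)}4.
\]
Since $q(0;X,Y)=\frac14P(-1)(X-3Y)^2$, Lemma \ref{reduce} turns the right-hand side into
\[
\alpha U_n+\frac32P(-1)V_n+\frac{P(-1)}4(T_n^2-1)+nQ_P(n;T_n,M_{n-1}),
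\]
as required. We have divided only by $2$, $3$ and $(\deg P_1)!$, which gives the integrality assertion.

It remains to identify $\alpha$. Taking differences in \eqref{struct} gives
\[
P(n)M_n^2=\alpha T_n^2+\frac{3P(-1)-P(-2)}2T_n(T_n+T_{n+1})+R_{n+1}-R_n,
\]
where $R_n$ is a quadratic form in $T_n,T_{n-1}$ over $\Q(n)$. In Lemmas \ref{closed} and \ref{reduce} the differences were computed from the relations \eqref{TM} alone. So this identity remains valid when $T_n$ is replaced by the formal solution $(-1)^n\psi(n)$ and $M_n$ is defined by \eqref{TM}. Then $T_n^2=n^{-1}+O(n^{-2})$ and $T_n(T_n+T_{n+1})=O(n^{-2})$. Also $R_n\in\Q((1/n))$, so $R_{n+1}-R_n$ has no term in $n^{-1}$. Comparing the coefficients of $n^{-1}$ yields $\alpha=\alpha(P)$.

(ii) Put $\beta=(3P(-1)-P(-2))/2$ and $\gamma=P(0)+(P(-1)+P(-2))/4$. Then \eqref{crit} means that $\alpha(P)=\beta=\gamma=0$. By \eqref{subst} we have $2M_n\equiv2T_n\pmod n$. Thus \eqref{struct} gives
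\[
\sum_{k=1}^nP(k)M_k^2=\alpha(P)U_n+\beta V_n+\gamma(T_n^2-1)+nr_n,
\]
where the rational numbers $r_n$ have a common denominator. So \eqref{crit} is sufficient.

Conversely, suppose that a common denominator exists. For all large primes $p$, the case $n=p$ and Lemma \ref{lucas} give $\ve\alpha(P)+2\chi\beta\equiv0\pmod p$. There are infinitely many primes in each of the classes $1$ and $5$ modulo $12$, so $\alpha(P)=\beta=0$. The case $n=2p$ then gives $8\gamma\equiv0\pmod p$ for all large $p$. Hence $\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Fix a prime $p>3$, and let $\cO=\Z_p[i,\sqrt3]\subset\mathbb C_p$, an unramified extension of $\Z_p$. We work in the $p$-adic completion of $\cO((t))$, whose elements are series $\sum_{k\in\Z}a_kt^k$. Let $\theta=t\,d/dt$. Let $\sigma$ act as the Frobenius automorphism on $\cO$ and send $t$ to $t^p$. Then $f^\sigma\equiv f^p\pmod p$ and $\theta(f^\sigma)=p(\theta f)^\sigma$.

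Let $R$ be the $p$-adic completion of $\cO[t,1/(tbD)]$. Put $z=\sqrt D=1+2t+\cdots$ and $S=R\oplus Rz$. We call the elements of $R[1/p]$ \emph{even} and those of $R[1/p]z$ \emph{odd}. Both $\theta$ and $\sigma$ preserve $S$ and parity, because $\theta z=2tz/D$ and $z^\sigma=z^p(D^\sigma/D^p)^{1/2}$. Put $x=(z-1)/(z+1)=t+\cdots$. The elements $x$, $1\pm x$ and $1\pm ix$ are units of $S$, and
\begin{equation}\label{coord}
\begin{gathered}
t=\frac x{(1-x)^2},\qquad z=\frac{1+x}{1-x},\qquad h:=\frac{1+ix}{1-ix}=-i\,\frac{1+iz}{1-iz},\\
g:=\frac t{b^2}=\frac{x(1-x)^2}{(1+x^2)^2}=\frac{D-1}{(D+1)^2}.
\end{gathered}
\end{equation}
For a unit $f$ of $S$ we write $\partial f=\theta f/f$. Finally, set
\[
X_n=\tau_n,\qquad Y_n=z\tau_{n-1},\qquad\cU_n=2it\,u_n,\qquad\cV_n=zv_n,
\]
and form the column vectors $\mathbf y_n=(X_n,Y_n)^{\mathsf T}$ and $\mathbf w_n=(X_n^2,X_nY_n,Y_n^2,\cU_n,\cV_n)^{\mathsf T}$.

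\begin{lemma}\label{ode}
For any $n\in\Z^+$ we have
\begin{align*}
\theta X_n&=n(X_n\,\partial t-Y_n\,\partial x),&\theta Y_n&=n\big(X_n\,\partial x+Y_n\,\partial(D/t)\big),\\
\theta\cU_n&=nX_nY_n\,\partial h,&\theta\cV_n&=n(X_n^2\,\partial x-X_nY_n\,\partial g).
\end{align*}
\end{lemma}

\begin{proof}
We have $\partial t=1$, $\partial x=1/z$, $\partial(D/t)=-1/D$, $\partial h=2it/(bz)$ and $\partial g=(1-2t)/b$. The first equation says that $\theta\tau_n=n(\tau_n-\tau_{n-1})$, which is clear from the definition. Combining it with \eqref{rec} gives $D\theta\tau_{n-1}+2t\tau_{n-1}=n(\tau_n-\tau_{n-1})$, which is the second equation.

Put $\pi_k=k\tau_k\tau_{k-1}$. By \eqref{rec}, $\pi_{k+1}-\pi_k=b((2k+1)\tau_k^2-2\pi_k)$. Hence $\theta(t\tau_k^2)=\frac tb(\pi_{k+1}-\pi_k)$, and
\begin{align*}
z\,\theta\big(z\tau_k(\tau_{k+1}-\tau_k)\big)&=(k+1)(\tau_{k+1}^2-D\tau_k^2)+4t\pi_{k+1}-2t\tau_k^2-2D(k\tau_k^2-\pi_k)\\
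&=(k+1)\tau_{k+1}^2-k\tau_k^2-\frac{(1-2t)D}b(\pi_{k+1}-\pi_k).
\end{align*}
Summing over $0\le k<n$ gives the last two equations.
\end{proof}

\begin{lemma}\label{expand}
Over $S[1/p]$ there are $2\times2$ matrices $C,\Phi_0,\Phi_1,\ldots$ and quadratic forms $\lambda_k(X,Y)$, $\rho_k(X,Y)$ $(k\in\N)$ such that, for all $n\in\Z^+$ and $N=pn$,
\begin{equation}\label{exact}
\mathbf y_N=\sum_{k\ge0}N^k\Phi_k\mathbf y_n^\sigma,\qquad
\begin{pmatrix}\cU_N\\ \cV_N\end{pmatrix}=C\begin{pmatrix}\cU_n^\sigma\\ \cV_n^\sigma\end{pmatrix}+\sum_{k\ge0}N^k\begin{pmatrix}\lambda_k(X_n^\sigma,Y_n^\sigma)\\ \rho_k(X_n^\sigma,Y_n^\sigma)\end{pmatrix}.
\end{equation}
They have the following properties.

{\rm(i)} The coefficients of $p^k\Phi_k$, $p^k\lambda_k$ and $p^k\rho_k$ lie in $S$, tend to $0$ as $k\to\infty$, and lie in $p^3S$ for $k\ge3$.

{\rm(ii)} The off-diagonal entries of $C$ and $\Phi_k$, the coefficient of $XY$ in $\lambda_k$, and the coefficients of $X^2$ and $Y^2$ in $\rho_k$ are odd.
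\end{lemma}

\begin{proof}
Let $\tilde F(\xi)=(1-\xi)(1-D^\sigma\xi)$, and write $F(\xi)^p=\tilde F(\xi^p)+pE(\xi)$. Then $E\in\Z[t][\xi]$ has degree at most $2p$, and $E(0)=E(1)=0$. Put $H_j=F^{(p-1)/2}E^j$ and $(\frac12)_j=\frac12\cdot\frac32\cdots(j-\frac12)$. The binomial series gives
\[
F^{-1/2}=\sum_{j\ge0}\frac{(-p)^j}{j!}\Big(\frac12\Big)_jH_j(\xi)\tilde F(\xi^p)^{-j-1/2}.
\]
For $-1\le r\le p-1$ let $e_{j,r}(\xi)=\sum_k([\xi^{pk+r}]H_j)\xi^k$, a polynomial of degree at most $2j+1$. For all $m\in\N$ we obtain
\begin{equation}\label{ked}
\tau_{pm+r}=\sum_{j\ge0}\frac{(-p)^j}{j!}\Big(\frac12\Big)_j[\xi^m]\,e_{j,r}\tilde F^{-j-1/2}.
\end{equation}

We claim that if $e\in R[\xi]$ has degree at most $2j+1$, then
\[
\Big(\frac12\Big)_j[\xi^m]\,e\tilde F^{-j-1/2}=f_1(m)\tau_m^\sigma+f_2(m)\tau_{m-1}^\sigma,
\]
where $f_1,f_2\in R[m]$ have degree at most $j$ and the coefficient of $m^j$ in $f_1+f_2$ is $e(1)/(1-D^\sigma)^j$. This is clear for $j=0$. Let $j\ge1$. Since $D^\sigma$ and $1-D^\sigma$ are units, $\xi\tilde F'$ is invertible modulo $\tilde F$. So $e=e_1\xi\tilde F'+e_2\tilde F$ with $\deg e_1\le1$, $\deg e_2\le2j-1$ and $e_1(1)=-e(1)/(1-D^\sigma)$. Then
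\[
\big(j-\tfrac12\big)[\xi^m]\,e\tilde F^{-j-1/2}=[\xi^m]\big(-me_1+\xi e_1'+(j-\tfrac12)e_2\big)\tilde F^{-j+1/2},
\]
and the claim follows by induction.

The cases $r=0,-1$ of \eqref{ked} now give expansions of $\tau_N$, $\tau_{N-1}$ and $\tau_N\tau_{N-1}$. In each of them, the $j$th term is $p^j/j!$ times a form in $\tau_n^\sigma,\tau_{n-1}^\sigma$ whose coefficients lie in $R[n]$ and have degree at most $j$.

Similarly, for $s\in\{0,1\}$,
\[
\sum_{r=0}^{p-1}\tau_{pm+r}\tau_{pm+r-s}=\sum_{j\ge0}\frac{(-p)^j}{j!}q_j(m;\tau_m^\sigma,\tau_{m-1}^\sigma),
\]
where $q_j\in\cQ_j$ (over $K=R$) and
\[
c_j(q_j)=(1-D^\sigma)^{-j}\sum_{a=0}^j\binom ja\sum_{r=0}^{p-1}e_{a,r}(1)e_{j-a,r-s}(1).
\]
The inner sum is the sum of the coefficients of $\xi^{pk}$ $(k\in\Z)$ in $\xi^{-s}H_a(\xi)H_{j-a}(1/\xi)$. This Laurent polynomial is divisible by $(1-\xi)^{p-1+j}$. For $j\ge1$ it is therefore divisible by $1-\xi^p$ modulo $p$, and hence $c_j(q_j)\in pR$.

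Sum over $0\le m<n$ and apply Lemma \ref{reduce} with $t^p$ in place of $t$. This gives
\[
\sum_{k=0}^{N-1}\tau_k\tau_{k-s}=\sum_{j\ge0}\frac{(-p)^j}{j!^2}\big(A_j(n)+nQ_j(n;\tau_n^\sigma,\tau_{n-1}^\sigma)\big).
\]
Here $A_j(n)$ is an $R$-linear combination of $u_n^\sigma$, $v_n^\sigma$, $\tau_n^\sigma\tau_{n-1}^\sigma$ and $(\tau_{n-1}^\sigma)^2$ with coefficients independent of $n$, and $Q_j\in p\cQ_j+\cQ_{j-1}$ for $j\ge1$. The $p$-adic valuation of $p^j/j!^2$ is $j$ for $j\le4$ and at least $(j+1)/2$ for $j\ge5$. A power $n^k$ with $k\ge3$ comes either from $j\ge3$, or from $j=2$ with an extra factor $p$. In both cases its coefficient is divisible by $p^3$.

The case $s=0$ is an expansion of $u_N$, and $v_N=\sum_{k<N}\tau_k\tau_{k-1}-u_N+\tau_N\tau_{N-1}$. Collecting powers of $n$ gives \eqref{exact} and (i). All the coefficients found above are even. Passing from $\tau_{n-1},v_n$ to $Y_n,\cV_n$ inserts the odd factors $z$ and $1/z^\sigma$, which gives (ii).
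\end{proof}

For units $f,f_1,f_2$ of $S$ put
\[
\ell(f)=\frac1p\log\frac{f^p}{f^\sigma}\in S,\qquad\langle f_1,f_2\rangle=\ell(f_1)\,\partial f_2-\ell(f_2)(\partial f_1)^\sigma.
\]
The second expression is the familiar one for the $p$-adic regulator of a symbol. It turns products into sums in each argument, and it vanishes when an argument is a root of unity. We have
\begin{equation}\label{ell}
\theta\ell(f)=\partial f-(\partial f)^\sigma,\qquad\langle f_1,f_2\rangle+\langle f_2,f_1\rangle=\theta\big(\ell(f_1)\ell(f_2)\big).
\end{equation}
If $f_1,f_2$ are products of powers of $t,x,z,g,h$, then $\ell(f_1)$, $\ell(f_2)$ and $\langle f_1,f_2\rangle$ lie in $t\cO[[t]]$. In that case let $J(f_1,f_2)$ be the power series without constant term such that $\theta J(f_1,f_2)=\langle f_1,f_2\rangle$.

\begin{lemma}\label{coef}
In \eqref{exact} we have $C=\Phi_0=I$, $\lambda_0=\rho_0=0$ and
\begin{equation}\label{first}
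\Phi_1=\begin{pmatrix}0&-\ell(x)\\ \ell(x)&\ell(D)\end{pmatrix},\qquad\lambda_1=\ell(h)XY,\qquad\rho_1=\ell(x)X^2-\ell(g)XY.
\end{equation}
Moreover, there are constants $c,c',c''\in\cO[1/p]$ such that
\begin{align*}
\Phi_2&=\begin{pmatrix}-\frac12\ell(x)^2&J(t^2/D,x)\\ J(t^2/D,x)+\ell(x)\ell(D)&\frac12\ell(D)^2-\frac12\ell(x)^2\end{pmatrix}+c\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\\
\lambda_2&=J(x,h)(X^2-Y^2)+J(D,h)XY+c'(X-Y)^2,\\
\rho_2&=2J(t,x)X^2-\ell(x)^2XY-J(x,g)(X^2-Y^2)-J(D,g)XY+c''(X-Y)^2.
\end{align*}
\end{lemma}

\begin{proof}
Write Lemma \ref{ode} as $\theta\mathbf y_n=n\Omega\mathbf y_n$ and $\theta\mathbf w_n=n\Omega'\mathbf w_n$, where $\Omega$ and $\Omega'$ have entries in $S\cap\cO[[t]]$. By \eqref{exact}, $\mathbf w_N=\sum_kN^k\Psi_k\mathbf w_n^\sigma$, where the upper left $3\times3$ block of $\sum_kN^k\Psi_k$ is the symmetric square of $\sum_kN^k\Phi_k$. Put $\Phi_{-1}=0$ and $\Psi_{-1}=0$. Applying $\theta$ gives
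\[
\sum_{k\ge0}N^k\big(\theta\Psi_k-\Omega'\Psi_{k-1}+\Psi_{k-1}\Omega'^\sigma\big)\mathbf w_n^\sigma=0\qquad(n\in\Z^+).
\]

We show that each term vanishes. Suppose that $\sum_kn^k\mathbf a_k\mathbf w_n^\sigma=0$ for all $n\in\Z^+$, where the row vectors $\mathbf a_k$ over $S[1/p]$ are bounded and not all zero. After scaling, the first nonzero $\mathbf a_k$ is integral and nonzero modulo $p$. Then $\mathbf a_k\mathbf w_{p^s}^\sigma\equiv0\pmod p$ for all large $s$. By Lemma \ref{lucas}, the entries of $\mathbf w_{p^s}^\sigma$ are congruent to the $p^{s+1}$th powers of
\[
b^2,\quad bz,\quad D,\quad 2it,\quad 2tz.
\]
These five elements are linearly independent over $\mathbb F_p$, so their Moore determinant is nonzero. Five consecutive values of $s$ thus force $\mathbf a_k\equiv0\pmod p$, a contradiction. The same argument applies to $\mathbf y_n$, with the elements $b$ and $z$. Therefore
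\begin{equation}\label{frob}
\theta\Phi_k=\Omega\Phi_{k-1}-\Phi_{k-1}\Omega^\sigma,\qquad\theta\Psi_k=\Omega'\Psi_{k-1}-\Psi_{k-1}\Omega'^\sigma\qquad(k\in\N).
\end{equation}
So $\Phi_0$ and $\Psi_0$ are constant, and by induction no $\Phi_k$ or $\Psi_k$ contains negative powers of $t$. Comparing constant terms in \eqref{frob}, we see that $\Phi_k(0)$ commutes with $\Omega(0)$ and that $\Psi_k(0)$ commutes with $\Omega'(0)$.

As $\Omega(0)=\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$, each $\Phi_k(0)$ is a linear combination of $I$ and $\Omega(0)$. At $t=0$ we have $\mathbf y_n=(1,1)^{\mathsf T}$ for every $n\in\Z^+$. So \eqref{exact} shows that $\Phi_0-I$ and $\Phi_k(0)$ $(k\ge1)$ are multiples of $\Omega(0)$. An odd constant is zero, so $\Phi_0=I$ by Lemma \ref{expand}(ii).

The substitution $z\mapsto-z$ sends $x$ to $1/x$ and $h$ to $-1/h$. Thus $\ell(x)$ and $\ell(h)$ are odd. Also $\ell(t)=0$. By \eqref{ell} and \eqref{frob}, $\Phi_1$ differs from the matrix in \eqref{first} by $\Phi_1(0)$, which vanishes by parity. Integrating \eqref{frob} once more gives the formula for $\Phi_2$.

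Now consider the last two rows of $\Psi_k$. The matrix $\Omega'(0)$ acts on quadratic forms by
\[
\mathcal N=(X-Y)\Big(\frac{d}{dX}+\frac{d}{dY}\Big),
\]
whose kernel is spanned by $(X-Y)^2$. The last two rows of $\Omega'(0)$ are the forms $0$ and $X^2-XY$. Since $\Psi_0$ is constant, parity shows that $C=\operatorname{diag}(c_1,c_2)$, that $\lambda_0$ has no term in $XY$, and that $\rho_0=aXY$ for some constant $a$. The commutation relation reads
\[
\mathcal N\lambda_0=0,\qquad X^2-XY=a(X^2-Y^2)+c_2(X^2-XY).
\]
Hence $\lambda_0=\rho_0=0$ and $c_2=1$.

By \eqref{frob}, $\theta\lambda_1=(\partial h-c_1(\partial h)^\sigma)XY$. In view of \eqref{ell}, this gives $(1-c_1)(\partial h)^\sigma\in\theta S[1/p]$, so the coefficient of $t^{p^s}$ in this series tends to $0$ as $s\to\infty$. On the other hand $\partial h=2it+\cdots$, and \eqref{ell} shows by induction that the coefficient of $t^{p^s}$ in $\partial h$ is a unit for every $s$. Therefore $c_1=1$.

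Since $\Phi_1(0)=0$, the commutation relation gives $\mathcal N\lambda_1|_{t=0}=\mathcal N\rho_1|_{t=0}=0$. So by \eqref{frob}, $\lambda_1$ and $\rho_1$ agree with \eqref{first} up to constant multiples of $(X-Y)^2$, and these multiples vanish by parity. The case $k=2$ of \eqref{frob} now reads
\begin{align*}
\theta\lambda_2&=\langle x,h\rangle(X^2-Y^2)+\langle D,h\rangle XY,\\
\theta\rho_2&=2\langle t,x\rangle X^2-2\langle x,x\rangle XY-\langle x,g\rangle(X^2-Y^2)-\langle D,g\rangle XY.
\end{align*}
The commutation relation gives $\mathcal N\lambda_2|_{t=0}=0$ and $\mathcal N\rho_2|_{t=0}=c\,\mathcal N(X^2-XY)$. The first equality proves the formula for $\lambda_2$. The second proves the formula for $\rho_2$ provided that $c=0$. We obtain $c=0$ from the formula for $\Phi_2$ and Lemma \ref{values} below, whose proof is independent of the present lemma. Indeed, the entry $J(t^2/D,x)-c$ of $\Phi_2$ is odd, and its values at $t=-1$, $z=\pm\sqrt{-3}$ are $\pm\ell_2(\omega)-c$. Hence $c=0$.
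\end{proof}

We need the following facts from Coleman \cite[Sections 6 and 7]{C}. On the set of $y\in\mathbb C_p$ with $|y|\le1$ and $|1-y|=1$, the function $\Li_2$ is analytic on each residue disc and satisfies $y\Li_2'(y)=-\log(1-y)$. Uniformly on this set,
\begin{equation}\label{l2}
\ell_2(y)=\Li_2(y)-\frac{\Li_2(y^p)}{p^2}=\lim_{s\to\infty}\frac1{1-y^{p^s}}\sum_{0<k<p^s,\ p\nmid k}\frac{y^k}{k^2}.
\end{equation}
Furthermore,
\begin{equation}\label{fe}
\begin{gathered}
\Li_2(y)+\Li_2(1/y)=-\tfrac12\log^2y,\qquad\Li_2(y)+\Li_2(1-y)=-\log y\log(1-y),\\
\Li_2(y^m)=m\sum_{\eta^m=1}\Li_2(\eta y).
\end{gathered}
\end{equation}

Put $\sqrt{-3}=i\sqrt3$. The substitution $t=-1$, $z=\sqrt{-3}$ defines a continuous homomorphism $S\to\cO$, which we denote by $\rightsquigarrow$. It commutes with $\sigma$, because the image of $z^\sigma$ is a square root of $-3$ congruent to $(\sqrt{-3})^p$ modulo $p$.

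\begin{lemma}\label{values}
For either choice of $\sqrt3$ we have $\ell(x)\rightsquigarrow0$, $\ell(g)\rightsquigarrow0$, $\ell(D)\rightsquigarrow\ell(3)$, $\ell(h)\rightsquigarrow-\ell(2+\sqrt3)$, and
\begin{gather*}
J(t^2/D,x)\rightsquigarrow\ell_2(\omega),\qquad J(t,x)\rightsquigarrow3\ell_2(\omega),\qquad J(x,g)\rightsquigarrow\tfrac92\ell_2(\omega),\\
J(x,h)\rightsquigarrow-\tfrac43\ell_2(i),\qquad J(D,g)\rightsquigarrow0.
\end{gather*}
Moreover, $J(D,h)-4\ell_2(i)$ is an odd element of $S$ with image $-2\kappa'/\sqrt3$.
\end{lemma}

\begin{proof}
We have $x\rightsquigarrow\zeta:=-\omega^2$, $g\rightsquigarrow-1$, $D\rightsquigarrow-3$ and $h\rightsquigarrow i(2-\sqrt3)$. This gives the values of $\ell$.

If $y$ and $1-y$ are units of $S$, define
\[
\Lambda(y)=\ell_2(y)+\sum_{k\ge2}\frac{p^{k-2}}{k!}\ell(y)^k\Li_{2-k}(y^\sigma),\qquad\text{where}\quad\Li_{-k}(y)=\Big(y\frac d{dy}\Big)^k\frac y{1-y}.
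\]
By \eqref{l2}, $\Lambda(y)\in S$. Regard the elements of $S$ as functions on $\{x\in\mathbb C_p:|x|=|1-x^4|=1\}$. Taylor's formula for $\Li_2(y^p)=\Li_2(y^\sigma e^{p\ell(y)})$ gives
\begin{equation}\label{Lam}
\Lambda(y)=\Li_2(y)-\frac{\Li_2(y^\sigma)}{p^2}+\frac{\ell(y)}p\log(1-y^\sigma).
\end{equation}
Differentiating, we get $\theta\Lambda(y)=-\langle1-y,y\rangle$. Using the factorizations \eqref{coord} and comparing values at $t=0$, we find
\begin{align*}
J(t,x)&=\tfrac12\ell(x)^2+2\Lambda(x),&J(t^2/D,x)&=\ell(x)^2+\Lambda(x^2),\\
J(g,x)&=\tfrac12\ell(x)^2-2\Lambda(x)+\Lambda(-x^2),&J(h,x)&=\Lambda(ix)-\Lambda(-ix),\\
J(D,g)&=2\Lambda(1+D)-\Lambda(1-D)-2\Lambda(2),&J(h,z)&=\Lambda(iz)-\Lambda(-iz)-2\ell_2(i).
\end{align*}
Also $J(f_1,f_2)+J(f_2,f_1)=\ell(f_1)\ell(f_2)$ by \eqref{ell}. In particular, all the series in the statement lie in $S$.

For a root of unity $y\ne1$ in $\cO$ we have $\Lambda(y)=\ell_2(y)=-\ell_2(1/y)$. The last relation in \eqref{fe}, with $m=2$ and $m=3$, gives
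\[
\ell_2(\zeta)=\tfrac32\ell_2(\omega),\qquad\ell_2(i\zeta)-\ell_2(-i\zeta)=-\ell_2(i\omega)-\ell_2(i\omega^2)=\tfrac43\ell_2(i).
\]
As $\zeta^2=\omega$ and $-\zeta^2=1/\zeta$, the first four values of $J$ follow.

By \eqref{fe}, $\Li_2(2)=-\Li_2(-1)=0$ and $\Li_2(4)=2\Li_2(-2)$. So \eqref{Lam} gives $\Lambda(2)=0$ and $\Lambda(4)=2\Lambda(-2)$. Hence $J(D,g)\rightsquigarrow0$.

Finally, $J(D,h)-4\ell_2(i)=\ell(D)\ell(h)+2\Lambda(-iz)-2\Lambda(iz)$ is odd, and its image is
\begin{equation}\label{kap}
-\ell(3)\ell(2+\sqrt3)+2\Lambda(\sqrt3)-2\Lambda(-\sqrt3).
\end{equation}
We have $(\sqrt3)^\sigma=\ve\chi\sqrt3$, $\ell(3)=(1-1/p)\log3$ and $\ell(2+\sqrt3)=(1-\ve\chi/p)\log(2+\sqrt3)$. By \eqref{Lam},
\[
\Lambda(\sqrt3)-\Lambda(-\sqrt3)=\Big(1-\frac{\ve\chi}{p^2}\Big)\big(\Li_2(\sqrt3)-\Li_2(-\sqrt3)\big)-\frac{\ve\chi}{2p}\ell(3)\log(2+\sqrt3).
\]
Thus \eqref{kap} equals $-2\kappa'/\sqrt3$.
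\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Note that $\kappa=\frac{\sqrt3}2\ell(2+\sqrt3)$. By this, \eqref{l2} and \eqref{kap}, the constants $L,G,\kappa,\kappa'$ lie in $\cO$. The functions $\ell$, $\ell_2$ and $\Lambda$ commute with $\sigma$, and the four constants do not depend on the signs of $i$ and $\sqrt3$. Hence they lie in $\Z_p$.

(i) We saw in the proof of Lemma \ref{coef} that $c=0$. The coefficient of $XY$ in $\lambda_2$ is odd, so $c'=2\ell_2(i)$ by Lemma \ref{values}. The coefficient of $X^2$ in $\rho_2$ is odd, and its values at $t=-1$, $z=\pm\sqrt{-3}$ are $\pm\frac32\ell_2(\omega)+c''$. So $c''=0$. Lemmas \ref{coef} and \ref{values} now give
\begin{gather*}
\Phi_1\rightsquigarrow\begin{pmatrix}0&0\\0&\ell(3)\end{pmatrix},\qquad
\Phi_2\rightsquigarrow\begin{pmatrix}0&\ell_2(\omega)\\ \ell_2(\omega)&\frac12\ell(3)^2\end{pmatrix},\\
\rho_1\rightsquigarrow0,\qquad\rho_2\rightsquigarrow\tfrac32\ell_2(\omega)(X^2+3Y^2),\\
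\lambda_1\rightsquigarrow-\frac{2\kappa}{\sqrt3}XY,\qquad\lambda_2\rightsquigarrow\tfrac23\ell_2(i)(X^2+5Y^2)-\frac{2\kappa'}{\sqrt3}XY.
\end{gather*}
We also have
\begin{align*}
(X_N,Y_N,\cU_N,\cV_N)&\rightsquigarrow\big((-1)^nT_N,\ (-1)^{n-1}\sqrt{-3}\,T_{N-1},\ -2iU_N,\ -\sqrt{-3}\,V_N\big),\\
(X_n^\sigma,Y_n^\sigma,\cU_n^\sigma,\cV_n^\sigma)&\rightsquigarrow\big((-1)^nT_n,\ (-1)^{n-1}\chi\sqrt{-3}\,T_{n-1},\ -2i\ve U_n,\ -\chi\sqrt{-3}\,V_n\big).
\end{align*}
Insert these values in \eqref{exact}. By Lemma \ref{expand}(i), the terms with $k\ge3$ lie in $N^3\cO$. Since $\ell_2(\omega)=\sqrt{-3}\,L/3$, $\ell_2(i)=iG$ and
\[
3^{N-n}=e^{N\ell(3)}\equiv1+N\ell(3)+\tfrac12N^2\ell(3)^2\pmod{N^3\Z_p},
\]
we obtain \eqref{cT}--\eqref{cU}. Comparing \eqref{cT} with \eqref{pansun} at $n=1$ gives $6L\equiv B_{p-2}(1/3)\pmod p$.

(ii) By \eqref{TM} and part (i), $2M_{N-1}\equiv T_n+3\chi T_{n-1}\pmod{N\Z_p}$. Substituting this and \eqref{cT}--\eqref{cV} in \eqref{i1} and \eqref{i2}, taken at $N$, gives \eqref{cM1} and \eqref{cM3}.
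\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $n=1$ in Theorem \ref{th2}, and note that $V_1=2$ and $(1+3\chi)^2=2(5+3\chi)$. Then \eqref{cM1} is the first congruence, and \eqref{cM3} becomes
\[
\sum_{k=0}^{p-1}(2k+3)M_k^2\equiv4\chi+p^2\Big(8L-\frac{5+3\chi}2\Big)\pmod{p^3}.
\]
The second and third congruences are linear combinations of these two. The last one follows from the second, from \eqref{i3}, and from the congruences
\[
T_p\equiv1+\chi Lp^2,\qquad V_p\equiv2\chi+4Lp^2,\qquad2pM_{p-1}\equiv p(1+3^p\chi)-p^2(1+3\chi)
\]
modulo $p^3$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

For $n\in\Z^+$ put $a_n=\sum_{k=0}^{n-1}T_k$.

\begin{lemma}\label{Wid}
For any $n\in\Z^+$ we have $\sum_{k=0}^{n-1}W_k^2=\alpha_na_n^2+\beta_na_n+\gamma_n$, where
\begin{align*}
\alpha_n&=2+\frac83n(n-1)(2n-1),\\
\beta_n&=-\frac{2n}3\big((4n^2-2n+1)T_n+3(4n^2-6n+3)T_{n-1}\big),\\
\gamma_n&=\frac{n^2}6\big((2n+1)T_n^2+9(2n-3)T_{n-1}^2\big)+n(2n^2-n+3)T_nT_{n-1}.
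\end{align*}
\end{lemma}

\begin{proof}
Since $\sum_k\binom{2k}ky^k/(2k-1)=-\sqrt{1-4y}$, we have
\[
\sum_{n\ge0}W_n\xi^n=-\frac{\sqrt{1-2\xi-3\xi^2}}{(1-\xi)^2}=\Big(\frac{4\xi^2}{(1-\xi)^2}-1\Big)\sum_{n\ge0}T_n\xi^n.
\]
Thus $W_n=4\sum_{k<n}(n-1-k)T_k-T_n$. By \eqref{TM} and induction, $4\sum_{k<n}(k+1)T_k=n(T_n+3T_{n-1})$. Hence
\[
W_n=4na_n-e_n,\qquad\text{where}\quad e_n=(n+1)T_n+3nT_{n-1}.
\]
Eliminating $T_{n+1}$ by \eqref{TM}, we find
\begin{gather*}
\alpha_{n+1}-\alpha_n=16n^2,\qquad\beta_{n+1}-\beta_n+2\alpha_{n+1}T_n=-8ne_n,\\
\gamma_{n+1}-\gamma_n+\alpha_{n+1}T_n^2+\beta_{n+1}T_n=e_n^2.
\end{gather*}
As $a_{n+1}=a_n+T_n$, the expression $\alpha_na_n^2+\beta_na_n+\gamma_n$ increases by $(4na_n-e_n)^2=W_n^2$ when $n$ is replaced by $n+1$. For $n=1$ it equals $2-4+3=W_0^2$.
\end{proof}

\begin{lemma}\label{gauss}
For any prime $p>3$ and $n\in\Z^+$ we have $a_{pn}\equiv\ve a_n\pmod{pn\Z_p}$.
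\end{lemma}

\begin{proof}
Let $H=(\sqrt{1-2t-3t^2}+2it)/(1-t)\in1+t\cO[[t]]$. Then
\[
\frac{\theta H}H=\frac{2it}{(1-t)\sqrt{1-2t-3t^2}}=2i\sum_{n\ge1}a_nt^n.
\]
Since $H^p\equiv H^\sigma\pmod p$, the series $\log H-\frac1p\log H^\sigma$ has coefficients in $\cO$. Its coefficient of $t^{pn}$ is $2i(a_{pn}-\ve a_n)/(pn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Every $T_k$ is odd. So $3(\alpha_n-2)$, $3\beta_n$ and $3\gamma_n$ are integers divisible by $n$, and Lemma \ref{Wid} gives \eqref{Wn}. Applying \eqref{Wn} to $pn$ and then Lemma \ref{gauss}, we get
\[
\sum_{k=0}^{pn-1}W_k^2\equiv2a_{pn}^2\equiv2a_n^2\pmod{pn\Z_p}.
\]
This proves \eqref{Wconj}.
\end{proof}

\section{Some open problems}

Theorem \ref{th1}(ii) concerns the ordinary Motzkin numbers. The same question can be asked for the generalized Motzkin numbers $M_k(b,c)$ of \cite{S14}.

\begin{problem}
Find all nonzero integers $b,c,m$ and all $P\in\Q[x]$ for which the numbers $\frac1n\sum_{k=1}^nP(k)M_k(b,c)^2m^{n-k}$ $(n\in\Z^+)$ have a common denominator.
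\end{problem}

Our proof of Theorem \ref{th2} uses that $2$ and $D|_{t=-1}=-3$ are $p$-adic units.

\begin{problem}
Find analogues of \eqref{cT}--\eqref{cU} for $p=2$ and $p=3$.
\end{problem}

\end{document}
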